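\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hua}{Hua}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{The refined $A$-polynomial at $q=1$, one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

By a theorem of Kac~\cite{Kac}, the absolutely indecomposable
representations of a quiver over $\F_q$ with a given dimension vector
are counted, up to isomorphism, by a polynomial in $q$. Write $A_n(q)$
for this polynomial when the quiver has a single vertex and $g\geq1$
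loops and the dimension is $n$. Starting from Hua's
formula~\cite{Hua00}, Rodriguez Villegas~\cite{RV} split it as
$$
A_n(q)=\sum_{|\lambda|=n}A_\lambda(q),
$$
where the $A_\lambda$ are rational functions whose definition is
recalled in~\S\ref{defn}. For instance, when $g=2$ the summands indexed
by $(1,1,1)$, $(2,1)$ and $(3)$ take the values $3$, $2$ and $1$ at
$q=1$.

The main result of~\cite{RV} is a closed formula for $A_\lambda(1)$,
which extends Reineke's formula~\cite{Reineke09} for $\lambda=(1^n)$.
The proof sketched there uses saddle point asymptotics, Schl\"afli's
differential, Lagrange inversion in several variables, the matrix-tree
theorem and the factorization of a sum over trees. This note gives a
complete proof that needs none of them. We remove the columns of
$\lambda$ one at a time. Each removal contributes one binomial
coefficient and one fraction, and the fractions telescope. The only tool
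is Lagrange's formula in one variable, whose short proof is included.

Later work placed the $A_\lambda$ among the Donaldson--Thomas invariants
of symmetric quivers. In this way Mozgovoy~\cite{Mozgovoy} deduced from
Efimov's theorem~\cite{Efimov} that they are polynomials with
non-negative coefficients; see also~\cite{Hua22}. For the numerical
invariants of symmetric quivers, Panfil, Sto\v{s}i\'c and
Su{\l}kowski~\cite{PSS} give a general explicit expression, and Reineke,
Rhoades and Tewari~\cite{RRT} give a count of orbits of break divisors.
To reach the formula below from either one, that expression or count
must still be evaluated for the quiver at hand. The $A_\lambda$ also
appear in Seroux's recent paper~\cite{Seroux} on the global nilpotent
cone, of which we have seen only an excerpt. We use none of these
results.

\begin{theorem}[Rodriguez Villegas]
\label{main}
Let $\lambda=(1^{m_1}2^{m_2}\cdots N^{m_N})$ be a non-zero partition. Put
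$$
m:=(m_1,\ldots,m_N),\qquad P_i(m):=\sum_{j=1}^N\min(i,j)\,m_j,
\qquad \rho:=2g-2.
$$
Then $A_\lambda(q)$ is regular at $q=1$ and, with $\mu$ the M\"obius
function,
\begin{equation}
\label{main-fmla}
A_\lambda(1)=\frac1\rho\sum_{d\mid m}\frac{\mu(d)}{d^2}\,
\frac1{P_1(m/d)P_N(m/d)}\prod_{i=1}^N
\binom{\rho P_i(m/d)-1+m_i/d}{m_i/d}.
\end{equation}
\end{theorem}

Here $N$ is any integer not less than the largest part of $\lambda$, so
$P_1(m)$ is the number of parts and $P_N(m)=|\lambda|$. (In~\cite{RV},
$N$ is called the length of $\lambda$. It has to be read as the largest
part, as $\lambda=(2)$ shows.) Each product in~\eqref{main-fmla} is a
polynomial in $\rho$ without constant term. Hence the right hand side is
a polynomial in $\rho$, and this is its meaning when $g=1$.

The term indexed by $d$ has degree at most $P_1(m)/d-1$ in $\rho$. As
in~\cite{RV}, the term $d=1$ therefore gives the following.

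\begin{corollary}
The number $A_\lambda(1)$ is a polynomial in $\rho$ with leading term
$$
\frac{\rho^{P_1(m)-1}}{P_1(m)P_N(m)}\prod_{i=1}^N\frac{P_i(m)^{m_i}}{m_i!}.
$$
\end{corollary}

\section{Definition of $A_\lambda(q)$ and $W_N$}
\label{defn}

For $x=(x_1,\ldots,x_N)$ and $m\in\Z_{\geq0}^N$ let
$$
x^m:=x_1^{m_1}\cdots x_N^{m_N},\qquad
|m|:=m_1+\cdots+m_N=P_1(m),\qquad
\langle m,m\rangle:=\sum_{i,j}\min(i,j)\,m_im_j.
$$
We write $[x^m]f$ for the coefficient of $x^m$ in $f$, and $cx$ for
$(cx_1,\ldots,cx_N)$. With $(q)_n:=(1-q)\cdots(1-q^n)$, the series
considered in~\cite{RV} is
$$
\Hua_N(x):=\sum_m\frac{q^{(g-1)\langle m,m\rangle}}
{(q^{-1})_{m_1}\cdots(q^{-1})_{m_N}}\,x^m\ \in\ \Q(q)[[x]].
$$
In particular $\Hua_0=1$. If $\lambda$ has multiplicities $m$, then
$$
A_\lambda(q):=(q-1)\,[x^m]\Log\Hua_N,\qquad\text{where}\quad
\Log f:=\sum_{d\geq1}\frac{\mu(d)}d\log f(x_1^d,\ldots,x_N^d;q^d).
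$$
This does not depend on $N$, since setting $x_N=0$ turns $\Hua_N$ into
$\Hua_{N-1}$.

The coefficients of $\Hua_N$ have poles at $q=1$, so we work with the
quotient
$$
W_N(x):=\frac{\Hua_N(qx)}{\Hua_N(x)},\qquad\qquad
B_m(q):=[x^m]\log W_N.
$$
Clearly $B_m(q)=(q^{|m|}-1)\,[x^m]\log\Hua_N$. Since
$(q^d)^{|m/d|}=q^{|m|}$, the definition of $A_\lambda$ becomes
\begin{equation}
\label{A-B}
A_\lambda(q)=\frac{q-1}{q^{|m|}-1}\sum_{d\mid m}\frac{\mu(d)}d\,B_{m/d}(q^d).
\end{equation}
It thus suffices to show that $B_m$ is regular at $q=1$ and to find its
value there.

\section{Order $N=1$}
\label{order-1}

The case $N=1$ shows what to expect. Comparing coefficients gives
$\Hua_1(qx)=\Hua_1(x)+q^gx\Hua_1(q^{\rho+1}x)$, so that
$$
W_1(x)=1+q^gx\,W_1(x)W_1(qx)\cdots W_1(q^\rho x),
$$
as in~\cite[\S2]{Reineke11}. We may therefore set $q=1$ in $W_1$, and
the resulting series satisfies $w=(1-w^\rho x)^{-1}$.

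Equations of this shape are solved by the classical formula of Lagrange,
which we recall with its usual proof by residues (see~\cite{Gessel16}).
It is a one-variable statement for every $N$, because all the $x_i$ are
rescaled by the same factor. Let $s$ be an indeterminate, and put
$f^s:=\exp(s\log f)$ when $f$ has constant term~$1$.

\begin{lemma}
\label{lagrange}
Let $\varphi,w\in\Q[[x]]$ have constant term $1$ and satisfy
$w(x)=\varphi(w(x)^\rho x)$. Then
$$
[x^m]\,w^s=\frac s{s+\rho|m|}\,[x^m]\,\varphi^{s+\rho|m|}.
$$
\end{lemma}

\begin{proof}
We may assume $n:=|m|>0$. Replace $x$ by $tx$ and regard $\varphi$ and
$w$ as series in $t$ over $\Q[x]$. With $u:=tw^\rho=t+O(t^2)$, the
hypothesis reads $w=\varphi(u)$, and so $t=u\,\varphi(u)^{-\rho}$. Formal
residues in $t$ and in $u$ agree, because $u^j\,du$ is exact for
$j\neq-1$ and $du/u=dt/t+\rho\,dw/w$. Hence
$$
n\,[t^n]\,w^s=\Res\frac{d(w^s)}{t^n}
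=\Res\frac{\varphi(u)^{\rho n}\,d(\varphi(u)^s)}{u^n}
=\frac s{s+\rho n}\Res\frac{d(\varphi(u)^{s+\rho n})}{u^n}
=\frac{sn}{s+\rho n}\,[u^n]\,\varphi(u)^{s+\rho n}.
$$
Divide by $n$ and take the coefficient of $x^m$.
\end{proof}

For $N=1$ and $\varphi=(1-x)^{-1}$ this gives Lambert's expansion
$[x^n]\,w^s=\frac s{s+\rho n}\binom{s+\rho n-1+n}n$. The general case
consists of $N$ steps of this kind.

\section{General $N$}
\label{general}

\subsection{Removal of a column}

Put $x':=(x_2,\ldots,x_N)$ and $m':=(m_2,\ldots,m_N)$. Thus $m'$ lists
the multiplicities of the partition left when the first column of
$\lambda$ is deleted. From $\min(i,j)=1+\min(i-1,j-1)$ we get
\begin{equation}
\label{column}
\langle m,m\rangle=|m|^2+\langle m',m'\rangle,\qquad\qquad
P_i(m)=|m|+P_{i-1}(m')\quad(1\leq i\leq N),
\end{equation}
where $P_0=0$.

\begin{proposition}
\label{functional}
The coefficients of $W_N$ lie in $\Z[q]$. The series
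$w_N:=W_N|_{q=1}$ satisfy $w_0=1$ and, for $N\geq1$,
$$
w_N(x)=\varphi_N(w_N(x)^\rho x),\qquad\text{where}\quad
\varphi_N(x):=\frac{w_{N-1}(x')}{1-x_1}.
$$
\end{proposition}

\begin{proof}
We use induction on $N$, starting from $W_0=1$. Let $\nabla$ be the
operator on $\Q(q)[[x]]$ that multiplies the coefficient of $x^m$ by
$q^{(g-1)|m|^2}$. It commutes with $x\mapsto qx$. Expanding
$(|k|+|m|)^2$ shows that for any series $F$ and any $k\in\Z_{\geq0}^N$
\begin{equation}
\label{nabla}
\nabla(x^kF)=q^{(g-1)|k|^2}x^k\,(\nabla F)(q^{\rho|k|}x).
\end{equation}
By~\eqref{column} we have $\Hua_N=\nabla F$, where
$$
F(x):=e(x_1)\Hua_{N-1}(x'),\qquad\qquad
e(t):=\sum_{n\geq0}\frac{t^n}{(q^{-1})_n}.
$$
Comparing coefficients gives $e(t)=(1-qt)\,e(qt)$. Therefore
\begin{equation}
\label{F-ratio}
\frac{F(qx)}{F(x)}=\frac{W_{N-1}(x')}{1-qx_1}=:\sum_kc_k(q)\,x^k,
\end{equation}
where $c_0=1$ and, by induction, $c_k\in\Z[q]$. Apply $\nabla$ to
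$F(qx)=\sum_kc_k(q)\,x^kF(x)$, using~\eqref{nabla}, and divide by
$\Hua_N(x)$. The result is
\begin{equation}
\label{q-eqn}
W_N(x)=\sum_kc_k(q)\,q^{(g-1)|k|^2}x^k\,
\frac{\Hua_N(q^{\rho|k|}x)}{\Hua_N(x)}
=\sum_kc_k(q)\,q^{(g-1)|k|^2}x^k\prod_{0\leq j<\rho|k|}W_N(q^jx).
\end{equation}
The term $k=0$ equals $1$. So~\eqref{q-eqn} expresses $[x^m]W_N$ as a
polynomial over $\Z[q]$ in the coefficients of $W_N$ of degree less than
$|m|$. By induction on $|m|$, all the coefficients lie in $\Z[q]$. Now
set $q=1$ in~\eqref{F-ratio} and~\eqref{q-eqn}.
\end{proof}

\begin{remark}
The ingredients of this step are known. Twisting by a quadratic power of
$q$ to solve equations like~\eqref{q-eqn} belongs to the theory of
$q$-Lagrange inversion~\cite{Garsia,Gessel80}, and the same twist is
used for quivers in~\cite{KS,Mozgovoy}. At $q=1$ it is a change of
framing, which is treated by Lagrange's formula in~\cite{SVW}; see
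also~\cite{Reineke09}. Building a multiple $q$-series one summation at a
time is the idea of the Bailey chain~\cite{Andrews}. What we add is the
application to the successive columns in Hua's series, and the
telescoping that follows.
\end{remark}

\subsection{Powers of $w_N$}

\begin{proposition}
\label{powers}
For all $m\in\Z_{\geq0}^N$ we have
\begin{equation}
\label{powers-fmla}
[x^m]\,w_N^s=\frac s{s+\rho P_N(m)}\prod_{i=1}^N
\binom{s+\rho P_i(m)-1+m_i}{m_i}.
\end{equation}
\end{proposition}

\begin{proof}
For $N=0$ both sides equal $1$. Let $N\geq1$ and put
$\sigma:=s+\rho|m|$. By Proposition~\ref{functional},
Lemma~\ref{lagrange} and induction on $N$,
\begin{align*}
[x^m]\,w_N^s
&=\frac s\sigma\,[x^m]\,(1-x_1)^{-\sigma}\,w_{N-1}(x')^\sigma\\
&=\frac s\sigma\binom{\sigma-1+m_1}{m_1}\,
\frac\sigma{\sigma+\rho P_{N-1}(m')}
\prod_{i=2}^N\binom{\sigma+\rho P_{i-1}(m')-1+m_i}{m_i}.
\end{align*}
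The factor $\sigma$ cancels, and
$\sigma+\rho P_{i-1}(m')=s+\rho P_i(m)$ for $1\leq i\leq N$
by~\eqref{column}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Proposition~\ref{functional}, each $B_m$ is a polynomial in $q$ and
$B_m(1)=[x^m]\log w_N$. This is the coefficient of $s$ in $[x^m]\,w_N^s$.

Let $m\neq0$, and let $i$ be the largest index with $m_i>0$. Then
$P_i(m)=P_N(m)$, so the $i$-th binomial coefficient
in~\eqref{powers-fmla} is divisible by $s+\rho P_N(m)$. Thus the right
hand side of~\eqref{powers-fmla} is $s$ times a polynomial in $s$ and
$\rho$. Setting $s=0$ in that polynomial gives
$$
B_m(1)=\frac1{\rho P_N(m)}\prod_{i=1}^N\binom{\rho P_i(m)-1+m_i}{m_i},
$$
where the right hand side is read as a polynomial in $\rho$, so that
$\rho=0$ is allowed. Finally, \eqref{A-B} shows that $A_\lambda$ is
regular at $q=1$, with
$$
A_\lambda(1)=\frac1{|m|}\sum_{d\mid m}\frac{\mu(d)}d\,B_{m/d}(1).
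$$
Since $|m|=d\,P_1(m/d)$, this is~\eqref{main-fmla}.\qed

\end{document}
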